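# Distinguished varieties as spectral sets beyond finite defect

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das and Sarkar proved that two commuting pure contractions with finite-rank defect operators satisfy von Neumann's inequality on a distinguished variety. We extend this to a necessary and sufficient condition for pairs whose defect operators are Fredholm on the defect space of the product. This class contains all finite-defect, all strict and all compact pairs. We also answer the constrained Andô dilation problem of Das and Sau. The answer is negative on every distinguished variety other than a graph. It is positive up to a factor $1+\varepsilon$, with no hypothesis on the defects, exactly when the variety has no singular point on the torus.

## 1. Introduction

Let $T=(T_1,T_2)$ be commuting contractions on a Hilbert space $H$. Put
$$S=T_1T_2,\qquad A_j=I-T_jT_j^*,\qquad \mathcal D=\overline{\operatorname{ran}}(I-SS^*).$$
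Then
$$I-SS^*=A_1+T_1A_2T_1^*=A_2+T_2A_1T_2^*. \tag{1}$$
So $\operatorname{ran}A_j\subset\mathcal D$, and $\dim\mathcal D<\infty$ exactly when both $A_j$ have finite rank. A contraction $X$ is *pure* if $X^{*n}\to0$ strongly.

Let $\mathbb E=\{|z|>1\}$. A polynomial $p\in\mathbb C[z_1,z_2]$ is *distinguished* if it is nonconstant, square-free, and $Z(p)\subset\mathbb D^2\cup\mathbb T^2\cup\mathbb E^2$. We call $V_p=Z(p)\cap\overline{\mathbb D}^2$ a *distinguished variety*. These sets are the closures of the distinguished varieties of [AM]; see [K].

A compact set $W$ is a *complete $K$-spectral set* for $T$ if $\|f(T)\|\le K\|f\|_W$ for all matrix polynomials $f$. We omit $K$ when $K=1$, and omit "complete" when only scalar $f$ are used.

### Previous results

Andô [An] showed that $\overline{\mathbb D}^2$ is always a complete spectral set. Agler and McCarthy [AM] replaced it by a distinguished variety for matrices without unimodular eigenvalues. Das and Sarkar [DS] did so when $T_1,T_2$ are pure and $\dim\mathcal D<\infty$, and obtained an algebraic curve when only $T_1$ is pure. Das, Sarkar and Sarkar [DSS] weakened this last hypothesis to purity of $S$. Finite defect remains the standing hypothesis in recent work such as [CK].

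If $V_p$ is a spectral set, then $p(T)=0$. The converse fails for a fixed variety [DJM], but one may hope to enlarge the variety. The *constrained Andô dilation problem* of Das and Sau [DSau] asks whether a pair annihilated by a toral polynomial lifts to commuting isometries annihilated by a possibly different toral polynomial. Distinguished polynomials are toral in their sense. Pal and Tomar [PT] reformulated the problem in terms of complete spectral sets, and it is posed again in [Co].

### New results

Say that $T$ has **Fredholm defects** if $\operatorname{ran}A_1$ and $\operatorname{ran}A_2$ have finite codimension in $\mathcal D$.

**Theorem A.** *Let $T$ have Fredholm defects.*

*(a) Suppose $T_1,T_2$ are pure. Then some distinguished variety is a complete spectral set for $T$ if and only if $\dim p(T)\mathcal D<\infty$ for some distinguished $p$.*

*(b) If only $S$ is pure, the same condition gives a complete spectral set that is the union of a distinguished variety and finitely many discs $\{z_j=\zeta\}$ with $|\zeta|=1$.*

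*(c) With no purity assumption, some distinguished variety is a complete spectral set for $T$ if and only if $p(T)=0$ for some distinguished $p$.*

*In each case $T$ lifts to commuting isometries annihilated by the polynomial defining the set.*

If $\dim\mathcal D<\infty$, the Fredholm hypothesis and the condition in (a) and (b) hold trivially. So Theorem A contains the inequalities of [AM], [DS] and [DSS]. What is new is the case $\dim\mathcal D=\infty$.

**Corollary.** *Suppose that $T_1,T_2$ both have essential norm less than $1$ (for instance, they are strict or compact), or that at least one $A_j$ has finite rank. Then $T$ has a distinguished variety as a complete spectral set if and only if a distinguished polynomial annihilates it.*

The second theorem makes no assumption on defects or purity.

**Theorem B.** *Let $p$ be distinguished, and let $\mathcal C_p$ be the class of all pairs of commuting contractions with $p(T)=0$.*

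*(a) If $V_p$ is the graph of a finite Blaschke product in either variable, it is a complete spectral set for every $T\in\mathcal C_p$. Otherwise there is a pair of pure contractions $T\in\mathcal C_p$ for which no set $Z(q)\cap\overline{\mathbb D}^2$ with $q\neq0$ is spectral. No nonzero polynomial annihilates an isometric dilation of this pair.*

*(b) Suppose $Z(p)$ has no singular point on $\mathbb T^2$. Then for every $\varepsilon>0$ there is a single distinguished variety that is a complete $(1+\varepsilon)$-spectral set for all $T\in\mathcal C_p$.*

*(c) Suppose $Z(p)$ has a singular point on $\mathbb T^2$. Then there are $K>1$ and $T\in\mathcal C_p$ such that no distinguished variety is $K$-spectral for $T$.*

Part (a) answers the question of Das and Sau in the negative. The counterexample can have compact defects with arbitrarily fast decay (Section 6), so the Fredholm hypothesis in Theorem A cannot be dropped.

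To prove Theorem A, we solve the problem approximately in the Calkin algebra. A Bézout identity makes the solution exact modulo finite-rank operators. The remainder is then absorbed into the finite-dimensional construction of [AM, DS, DSS].

## 2. Distinguished curves

Fix a distinguished $p$. Write $Z=Z(p)$, $V=V_p$, $s=z_1z_2$, and $V_r=Z\cap\{|s|\le r\}$, so that $V_1=V$. Normalized Haar measure on $\mathbb T$ or $\mathbb T^2$ is denoted by $m$.

On $Z$ we have $|z_j|\le\max(1,|s|)$. Hence $s:Z\to\mathbb C$ is a finite map, and $\mathcal R_p=\mathbb C[z_1,z_2]/(p)$ is a free $\mathbb C[s]$-module, with a basis $p_1,\dots,p_N$.

Call a value of $s$ *regular* if its fibre has $N$ points. All but finitely many values are regular. Near a regular value the fibre consists of holomorphic functions $y_1(s),\dots,y_N(s)$, and the matrix $(p_i(y_l(s)))$ is invertible.

For a polynomial $f$, the trace $\operatorname{Tr}f(s)=\sum_l f(y_l(s))$ is a polynomial in $s$. Define a probability measure $\nu_V$ on $\partial V=V\cap\mathbb T^2$ by $\int f\,d\nu_V=N^{-1}\int_{\mathbb T}\operatorname{Tr}f\,dm$ for continuous $f$. Then $\int sf\,d\nu_V=0$ for every polynomial $f$.

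Let $0<r\le1$ be such that the circle $|s|=r$ consists of regular values. We use three estimates for vector-valued polynomials, with constants independent of the coefficient space.

First, writing $f=\sum f_i(s)p_i$ modulo $p$ and inverting $(p_i(y_l))$ gives
$$\max_{|s|=r}\|f_i(s)\|\le C\|f\|_{V_r}. \tag{2}$$
Second, for $r<r'\le 1$ and $\delta>0$ there is a finite set $F\subset Z\cap\{|s|=r\}$ such that, for all $f$,
$$\|f\|_{V_r}\le\|f\|_F+\delta\|f\|_{V_{r'}}. \tag{3}$$
This follows from the maximum principle and Cauchy's estimates for $f\circ y_l$. Third, for Hilbert-space-valued $f$, subharmonicity of $\operatorname{Tr}\|f\|^2$ gives
$$\|f\|_{V_{r'}}\le C_{r'}\|f\|_{L^2(\nu_V)}\qquad(r'<1). \tag{4}$$

Each $a\in\mathbb D^2\setminus\{0\}$ lies on a distinguished variety $V^a$ through $0$. If $|a_2|\le|a_1|$, take the graph $z_2=z_1b(z_1)$, where $b$ is a disc automorphism or a unimodular constant with $b(a_1)=a_2/a_1$. Otherwise exchange the variables. In the graph parameter, $a$ has modulus $|a|_\infty=\max|a_j|$, and $\nu_{V^a}\ge m/3$.

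### Hardy spaces and a Bézout identity

The use of Hardy spaces on $V$ to produce sums of squares follows [AM] and [K]. Let $\Sigma$ be the set of polynomials in $s$ without zeros in $\mathbb D$, and put $\mathcal A_p=\Sigma^{-1}\mathcal R_p$.

A *standard measure* on $W=V_q$ is a positive linear combination $\sigma$ of finitely many measures $\nu_{W_i}$, where the $W_i$ are distinguished varieties with union $W$. Let $H^2(\sigma)$ be the closure of the polynomials in $L^2(\sigma)$, and put
$$L^{(n)}=H^2(\sigma)\ominus s^nH^2(\sigma),\qquad L_j=H^2(\sigma)\ominus z_jH^2(\sigma).$$

**Lemma 1.** *Each $L^{(n)}$ is a finite-dimensional subspace of $\mathcal A_q$.*

*Proof.* Since $\int sf\,d\sigma=0$ for polynomials $f$, each polynomial lies in some $L^{(n)}=\bigoplus_{k<n}s^kL^{(1)}$. So multiplication by $s$ is a shift, and $\mathcal R_q\subset\mathbb C[s]L^{(1)}$.

Let $N$ be the rank of $\mathcal R_q$. This inclusion gives $\dim L^{(1)}\ge N$. Density of $\mathcal R_q$ gives $\dim L^{(1)}\le\dim\mathcal R_q/s\mathcal R_q=N$. Identifying $H^2(\sigma)$ with $H^2(\mathbb D;\mathbb C^N)$, we have $\mathcal R_q=M(s)\mathbb C[s]^N$ for a square polynomial matrix $M$. Density forces $\det M\in\Sigma$, and Cramer's rule finishes the proof. ∎

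Let $\mathfrak H=\mathcal A_p\otimes\overline{\mathcal A_p}$ be the algebraic tensor product. Write $|f|^2=f\otimes\bar f$ and $\Delta_j=1-|z_j|^2$. Write $\xi\succeq\xi'$ if $\xi-\xi'$ is a finite sum of elements $|f|^2$.

The ring $\mathcal R_p\otimes\overline{\mathcal R_p}$ consists of the functions $\sum f(x)\overline{g(y)}$ on $Z\times Z$. Since $\Delta_1$ vanishes identically on no component of $Z\times Z$, it is not a zero divisor in $\mathfrak H$.

**Lemma 2.** *There are $\kappa_1,\kappa_2,u,v_1,v_2\in\mathfrak H$ with*
$$\Delta_2\kappa_1=\Delta_1\kappa_2,\qquad \kappa_j^\pm:=\kappa_j\pm\Delta_j\succeq1,\qquad u\kappa_1+v_1\Delta_1+v_2\Delta_2=1.$$

*Proof.* Take $\sigma=\nu_V$ and an orthonormal basis $(e_{ji})_i$ of $L_j$. Put $k_j=\sum_i|e_{ji}|^2$. The decompositions $L^{(1)}=L_1\oplus z_1L_2=L_2\oplus z_2L_1$ give $\Delta_2k_1=\Delta_1k_2$.

The maximal ideals of $\mathcal A_p$ correspond to the points $x\in Z\cap\mathbb D^2$. By (4), evaluation at $x$ is represented by a nonzero vector $K_x\in H^2(\sigma)$. Moreover $\|P_{L_j}K_x\|^2=(1-|x_j|^2)\|K_x\|^2>0$. So $L_j$ generates the unit ideal, say $\sum_iu_{ji}e_{ji}=1$.

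For a large integer $n$, Lagrange's identity gives $n(\sum_{l,i}|u_{li}|^2)k_j\succeq1$. Therefore
$$\kappa_j=n(2+|z_1|^2+|z_2|^2)\Big(\sum_{l,i}|u_{li}|^2\Big)k_j$$
has the first two properties.

Choose $a\in\Sigma$ so that $\theta=|a|^2\kappa_1$ is $|a|^2$ plus a sum of terms $|g|^2$ with $g\in\mathcal R_p$. At a common zero $(x,y)$ of $\Delta_1,\Delta_2$ we have $\bar y_j=1/x_j$. There $\theta$ is a Laurent polynomial in $x$, and it is at least $|a(s(x))|^2$ for $x\in\partial V$. Hence it vanishes identically on no component of $Z$.

Thus $\theta,\Delta_1,\Delta_2$ have finitely many common zeros. At each of them $|s(x)|\ge1$ or $|s(y)|\ge1$, so some $|b|^2$ with $b\in\Sigma$ vanishes at all of them. By the Nullstellensatz a power of $|b|^2$ lies in the ideal $(\theta,\Delta_1,\Delta_2)$. This power is a unit of $\mathfrak H$. ∎

## 3. Flows and dilations

A *flow* is a pair $(B_1,B_2)$ of self-adjoint operators on $H$ with
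$$B_1+T_1B_2T_1^*=B_2+T_2B_1T_2^*.$$
By (1), $A=(A_1,A_2)$ is a positive flow.

Let $U$ be a unitary on $E=E_1\oplus E_2$, and let $P$ project onto $E_1$. The Berger–Coburn–Lebow pair [BCL]
$$J_1=(\lambda P+P^\perp)U,\qquad J_2=U^*(P+\lambda P^\perp)$$
consists of commuting isometries on $H^2(\mathbb D;E)$, with product $\lambda$. Suppose operators $\gamma_j:E_j\to H$ satisfy
$$\gamma:=[\gamma_1,\;T_1\gamma_2]=[T_2\gamma_1,\;\gamma_2]\,U. \tag{5}$$
Then $(\gamma_1\gamma_1^*,\gamma_2\gamma_2^*)$ is a flow. Substitution shows that the map
$$\Lambda(\lambda^kx)=S^k\gamma x\qquad(x\in E) \tag{6}$$
satisfies $\Lambda J_j=T_j\Lambda$ on polynomials.

Call $U$, and the flow, *algebraic* if $q(J)=0$ for some polynomial $q$ without zeros in $(\mathbb D\times\mathbb E)\cup(\mathbb E\times\mathbb D)$. Taking direct sums shows that a finite sum of algebraic flows is algebraic.

The next lemma is essentially the construction of [AM, DS, DSS].

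**Lemma 3.** *If $\dim E<\infty$, then $U$ and $U\otimes I$ are algebraic. Every positive flow of finite rank is algebraic.*

*Proof.* We have $\det(z_1-(z_1z_2P+P^\perp)U)=z_1^{\dim E_1}q$, where
$$q=\det\big(P+z_1P^\perp-(z_2P+P^\perp)U\big).$$
The Cayley–Hamilton theorem and injectivity of $J_1$ give $q(J)=0$.

If $q(z)=0$, some nonzero row vector satisfies $(x_1,z_1x_2)=(z_2x_1,x_2)U$. Then $(1-|z_2|^2)\|x_1\|^2=(1-|z_1|^2)\|x_2\|^2$, which excludes $z\in(\mathbb D\times\mathbb E)\cup(\mathbb E\times\mathbb D)$.

Given a positive finite-rank flow, factor $B_j=\gamma_j\gamma_j^*$ with $\dim E_j<\infty$. The two rows in (5) have equal products with their adjoints, so they differ by a unitary $U$. ∎

We write $\equiv$ for equality modulo finite-rank operators.

**Lemma 4 (absorption).** *Let $\mathcal M\subset\ker p(T)$ be a closed subspace. For finitely many indices $k$, let $Y_k\in B(\mathcal M)$ be positive, and let $\theta^k_j=\sum_i|g^k_{ji}|^2$, with $g^k_{ji}\in\mathcal R_p$, satisfy $\Delta_2\theta_1^k=\Delta_1\theta^k_2$. Put $\theta^k_j(Y)=\sum_ig^k_{ji}(T)Yg^k_{ji}(T)^*$. If $M$ is a positive flow with $M_j\equiv\sum_k\theta_j^k(Y_k)$, then $M$ is algebraic.*

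*Proof.* Fix $k$, and let $g_j$ be the row $(g^k_{ji})_i$. The hypothesis on $\theta^k$ gives a unitary matrix $U$ with $[g_1,z_1g_2]=[z_2g_1,g_2]U$. For positive $Y\in B(\mathcal M)$, the rows $\gamma_j=(g^k_{ji}(T)Y^{1/2})_i$ then satisfy (5) with $U\otimes I$. So $\theta^k(Y)$ is algebraic.

The flow $B=M-\sum_k\theta^k(Y_k)$ has finite rank. Let $R_j$ be the row of all the operators $g^k_{ji}(T)Y_k^{1/2}$. Positivity of $M$ says $B_j^-\le B_j^++R_jR_j^*$, where $B_j^\pm$ are the positive and negative parts of $B_j$. By Douglas's lemma,
$$(B_j^-)^{1/2}=[(B_j^+)^{1/2},\,R_j]\,K_j$$
for a contractive column $K_j$, which we may take of finite rank.

Let $Q$ be a finite-rank projection on $\mathcal M$ that fixes the ranges of all the $\mathcal M$-valued entries of $K_1$ and $K_2$. In the last display we may replace $R_j$ by $R_j(Q\oplus\dots\oplus Q)$. Hence
$$B+\sum_k\theta^k\big(Y_k^{1/2}QY_k^{1/2}\big)$$
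is a positive flow of finite rank, and is algebraic by Lemma 3. Adding the algebraic flow $\sum_k\theta^k(Y_k^{1/2}(I-Q)Y_k^{1/2})$ gives $M$. ∎

**Lemma 5.** *Suppose that $A$ is algebraic, and that $S$ is pure or $p(T)=0$. Then $T$ has a lift and a complete spectral set as in Theorem A(b). The boundary discs can be omitted if $T_1,T_2$ are pure or $p(T)=0$.*

*Proof.* Let $X=\lim S^nS^{*n}$, the strong limit. By (1), $\gamma\gamma^*=I-SS^*$. So (6) defines a contraction with $\Lambda\Lambda^*=I-X$.

Consider an irreducible factor of the polynomial $q$ annihilating $J$. If both coordinates are nonconstant on its zero set, they are open maps there, and the factor is distinguished. Otherwise the factor is $z_j-\zeta$ with $|\zeta|=1$.

Take, say, $j=1$. The space $\ker(J_1-\zeta)$ reduces $J$, and $\Lambda$ maps it into $H_\zeta=\ker(T_1-\zeta)$, which reduces $T$.

- If $T_1$ is pure, then $H_\zeta=0$.
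- If $p(T)=0$, the contraction $T_2|H_\zeta$ is annihilated by the nonzero polynomial $p(\zeta,\cdot)$, whose roots are unimodular. So it is unitary, $X=I$ on $H_\zeta$, and $\operatorname{ran}\Lambda\perp H_\zeta$.

In both cases $\Lambda$ vanishes on $\ker(J_1-\zeta)$. We discard this summand and cancel all powers of $z_1-\zeta$ from $q$.

If $X\ne0$, then $p(T)=0$, and we add the usual unitary asymptote (cf. [Sau]). From $X=SXS^*\le T_jXT_j^*\le X$, the maps $X^{1/2}h\mapsto X^{1/2}T_j^*h$ define commuting isometries. Let $J'$ be the adjoint of their minimal unitary extension. Then $p(J')=0$ and $J_j'^*X^{1/2}=X^{1/2}T_j^*$.

The isometry $h\mapsto\Lambda^*h\oplus X^{1/2}h$ exhibits $J\oplus J'$ as an isometric lift of $T$ annihilated by $pq$. Its minimal unitary extension has spectrum in $Z(pq)\cap\mathbb T^2$. So the square-free part of $pq$ annihilates it, and the spectral theorem gives the inequality. ∎

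## 4. An approximation theorem

Let $\mathcal Q\subset B(\mathcal X)$ be a unital C\*-algebra. Let $t_1,t_2\in\mathcal Q$ commute, with $\|t_j\|<1$ and $p(t)=0$. A *weight* is a continuous function $w:\mathbb T^2\to\mathcal Q$ with positive invertible values.

For a standard measure $\sigma$ on some $W\supset V$, let $\mathcal K_w$ be $H^2(\sigma)\otimes\mathcal X$ with the norm $\|f\|_w^2=\int\langle wf,f\rangle\,d\sigma$. Define $\Lambda(f\otimes h)=f(t)h$ on polynomials.

Fix $r\in(\|t_1t_2\|,1)$ such that $|s|=r$ consists of regular values. By (2) and Cauchy's estimates,
$$\|\Lambda f\|\le C\|f\|_{V_r}. \tag{7}$$
By (4), $\Lambda$ extends to a bounded operator $\Lambda_w:\mathcal K_w\to\mathcal X$.

**Proposition 6.** *Let $X\in\mathcal Q$ be such that $X-t_jXt_j^*$ is positive and invertible for $j=1,2$. For every $\varepsilon>0$ there are $W\supset V$, $\sigma$ and $w$ with $\|\Lambda_w\Lambda_w^*-X\|<\varepsilon$.*

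*Proof.* The element $X=\sum_n t_1^n(X-t_1Xt_1^*)t_1^{*n}$ is positive and invertible, and the $X^{-1/2}t_jX^{1/2}$ are strict contractions. If a weight $w'$ approximates $1$ for this pair, then $X^{-1/2}w'X^{-1/2}$ approximates $X$ for $t$. So assume $X=1$.

*The weight.* Choose $\rho$ with $\|t_j\|<\rho<1$. Put $\tilde t_j=t_j/\rho$ and $d_j=(1-\tilde t_j\tilde t_j^*)^{1/2}$. The rows $R_1=[d_1,\tilde t_1d_2]$ and $R_2=[\tilde t_2d_1,d_2]$ satisfy $R_1R_1^*=R_2R_2^*$, and this element is invertible. So $U_0=R_2^*(R_2R_2^*)^{-1}R_1$ is a partial isometry, and
$$U=\begin{pmatrix}U_0&1-U_0U_0^*\\1-U_0^*U_0&U_0^*\end{pmatrix}\in M_4(\mathcal Q)$$
is a unitary with $\gamma:=[R_1,0]=[R_2,0]U$. This is (5) for $\tilde t$, with $E_1=\mathcal X$ and $E_2=\mathcal X^3$.

The associated map (6) is a coisometry. Its adjoint sends $h$ to $K(\lambda)h$, where $K(\lambda)=\gamma^*(1-\lambda\tilde t_1^*\tilde t_2^*)^{-1}$. Hence
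$$\mu(f)=\int_{\mathbb T}K(\lambda)^*f(J_1(\lambda),J_2(\lambda))K(\lambda)\,dm(\lambda)$$
defines a unital positive map $C(\mathbb T^2)\to\mathcal Q$ with $\mu(z^\alpha)=\tilde t^\alpha$ for $\alpha\ge0$. Let $w(x)$ be the value of $\mu$ on the Poisson kernel of the point $\rho x$. Then $w$ is a weight, and
$$\Lambda f=\int_{\mathbb T^2}wf\,dm\quad\text{for all $\mathcal X$-valued polynomials } f. \tag{8}$$

*The measure.* Fix $r'\in(r,1)$. Given $\delta\in(0,1)$, choose $F$ as in (3). For an integer $n$, let $\tau$ be the measure $\nu$ of the variety $z_1^{2n}=z_2^{2n}$. It is the Haar measure of the corresponding subgroup of $\mathbb T^2$. Put
$$\sigma=\tau+\delta\nu_V+\frac{\delta}{|F|}\sum_{a\in F}\nu_{V^a}.$$

Let $f$ be a polynomial with $\|f\|_{L^2(\sigma)}\le1$. Write $f=f'+f''$, where $f'$ collects the terms of total degree less than $n$. Then $\|f'\|_{L^2(m)}=\|f'\|_{L^2(\tau)}\le1$, so $\|f'\|_{\mathbb T^2}\le n$ and $\|f'\|_{V_{r'}}\le C$. Here and below, $C$ is independent of $f,\delta,n$, and $o(1)$ refers to $n\to\infty$ with $\delta$ fixed, uniformly in $f$.

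By (4), $\|f''\|_{V_{r'}}\le C\delta^{-1/2}$. On the disc $V^a$ the function $f''$ vanishes to order $n$ at $0$. Therefore
$$\|f''(a)\|\le C_a|a|_\infty^n\big((|F|/\delta)^{1/2}+n\big)=o(1)\qquad(a\in F).$$
Now (3) and (7) give $\|\Lambda f''\|\le C\sqrt\delta+o(1)$.

Choose trigonometric polynomials $w_n\to w$ uniformly, with frequencies satisfying $|\alpha_1|+|\alpha_2|<n$. Then $\int w_nf''\,d\tau=0$ and $\int w_nf'\,d\tau=\int w_nf'\,dm$. Applying (8) to $f'$, we obtain
$$\Big\|\Lambda f-\int wf\,d\tau\Big\|\le C\sqrt\delta+o(1).$$

By Cauchy–Schwarz, $\|\int wf\,d\tau\|\le\|\int w\,d\tau\|^{1/2}\|f\|_w$, and $\int w\,d\tau\to1$. Since $w$ is bounded below, it follows that $\|\Lambda_w\|\le1+C\sqrt\delta+o(1)$.

For a constant function $h$ we have $\Lambda h=h$ and $\|h\|_w^2\le(1+C\delta+o(1))\|h\|^2$. This gives $\Lambda_w\Lambda_w^*\ge(1+C\delta+o(1))^{-1}$. Choose $\delta$ small and then $n$ large. ∎

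## 5. Proof of Theorem A

The conditions are necessary, since $q(T)=0$ whenever $V_q$ is spectral.

For sufficiency, assume that $\dim p(T)\mathcal D<\infty$, and that $S$ is pure or $p(T)=0$. By Lemma 5 it suffices to show that $A$ is algebraic. By Lemma 3 we may assume $\dim\mathcal D=\infty$.

### Step 1. Working modulo finite rank

Put $\mathcal D_j=\operatorname{ran}A_j$, which is closed, and
$$\mathcal M=\mathcal D_1\cap\mathcal D_2\cap\ker p(T).$$
This space has finite codimension in $\mathcal D$. Let $e$ be the projection onto it. By (1), $T_1\mathcal D_2$ and $T_2\mathcal D_1$ lie in $\mathcal D$. Hence $T_je\equiv eT_je$. Also $A_j\equiv eA_je$.

Let $\mathcal B$ be $B(\mathcal M)$ modulo finite-rank operators, and let $\pi$ denote the map onto the Calkin algebra $\mathcal Q$ of $\mathcal M$. We regard any operator $Y\equiv eYe$ as an element of $\mathcal B$. The map $f\mapsto ef(T)e$ is a homomorphism $\mathcal R_p\to\mathcal B$.

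Put $t_j=\pi(eT_je)$. Then $t_jt_j^*\le1-\pi(A_j)$ and $\pi(A_j)$ is invertible, so $\|t_j\|<1$. Each $a\in\Sigma$ thus gives a Fredholm operator, which is invertible in $\mathcal B$. So the homomorphism extends to $\mathcal A_p$, and $\mathcal B$ and $\mathcal Q$ become $\mathfrak H$-modules through $(f\otimes\bar g)\cdot Y=fYg^*$.

Call a self-adjoint pair $\psi\in\mathcal B^2$ *compatible* if
$$\Delta_2\cdot\psi_1=\Delta_1\cdot\psi_2\qquad\text{and}\qquad\kappa_2\cdot\psi_1=\kappa_1\cdot\psi_2.$$
For such a pair, Lemma 2 gives
$$\psi_j=\kappa_j\cdot(u\cdot\psi_1)+\Delta_j\cdot(v_1\cdot\psi_1+v_2\cdot\psi_2).$$
Taking self-adjoint parts, we get self-adjoint $Y_\pm\in\mathcal B$ with
$$\psi_j=\kappa_j^+\cdot Y_++\kappa_j^-\cdot Y_-,\qquad\|\pi(Y_\pm)\|\le c_0\max_j\|\pi(\psi_j)\|, \tag{9}$$
where $c_0$ does not depend on $\psi$.

We claim that $A$ is compatible. The first identity is (1). For the second, clear denominators in $\kappa$ and choose polynomial representatives. Apply $\kappa_2\Delta_1-\kappa_1\Delta_2$ to $I$ and compress by $e$. The result is a finite sum of operators $ef(T)p(T)g(T)^*e$ and adjoints of such operators. It suffices to show that these have finite rank.

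This is clear if $p(T)=0$, so suppose $S$ is pure. Let $P'$ project onto the $T^*$-invariant space $(\ker p(T))^\perp$, and let primes denote compressions to this space. Then $S'$ is pure, and $I-S'S'^*=P'(I-SS^*)P'$ has finite rank. The characteristic function of a pure contraction is inner [SF, Ch. VI], so $I-S'^*S'$ also has finite rank.

For $h\in\operatorname{ran}P'$,
$$\|(I-P')T_jh\|^2\le\|h\|^2-\|T_j'h\|^2\le\|h\|^2-\|S'h\|^2.$$
Thus $P'T_j\equiv T_jP'$. Consequently $p(T)g(T)^*e=p(T)P'g(T)^*e\equiv p(T)g(T)^*P'e=0$, which proves the claim.

### Step 2. An approximate solution

Choose $\eta>0$ so that both $\beta_j=\pi(A_j-2\eta\,\kappa_j\cdot1)$ are positive and invertible. The action of $\Delta_1$ on $\mathcal Q$ is invertible, and $\Delta_2\cdot\beta_1=\Delta_1\cdot\beta_2$. Hence $\beta_j=\Delta_j\cdot X$ for a single $X\in\mathcal Q$.

Fix $\varepsilon>0$ with $2c_0\varepsilon<\eta$, and take $W=V_q$, $\sigma$ and $w$ from Proposition 6. Lift $w$ to a $B(\mathcal M)$-valued weight $\omega$. After a small uniform perturbation, which preserves $\|\Lambda_w\Lambda_w^*-X\|<\varepsilon$, we may assume that $\omega^{-1}$ is a trigonometric polynomial and $w=\pi\circ\omega$.

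Multiplication by $z_1,z_2$ gives commuting isometries on $\mathcal K_\omega$, annihilated by $q$. Let $\mathsf T$ be the Toeplitz operator with symbol $\omega$ on $H^2(\sigma)\otimes\mathcal M$, so that $\langle f,g\rangle_\omega=\langle\mathsf Tf,g\rangle$. Let $\iota_j$ be the inclusion of $E_j=L_j\otimes\mathcal M$. Then
$$G_j=\mathsf T^{-1}\iota_j(\iota_j^*\mathsf T^{-1}\iota_j)^{-1/2} \tag{10}$$
is an isometry of $E_j$ onto $\mathcal K_\omega\ominus z_j\mathcal K_\omega$.

Both $[G_1,z_1G_2]$ and $[z_2G_1,G_2]$ are unitaries onto $\mathcal K_\omega\ominus s\mathcal K_\omega$. So there is a unitary $U$ with
$$[G_1,z_1G_2]=[z_2G_1,G_2]U. \tag{11}$$
The corresponding map (6) is an isometry into $\mathcal K_\omega$. Hence $q(J)=0$, and $U$ is algebraic.

Choose $n$ so that $s^{n-1}\omega^{-1}$ is an analytic polynomial. For $f\in\operatorname{ran}G_j$ and $g\in H^2(\sigma)\otimes\mathcal M$,
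$$\langle f,s^ng\rangle=\langle f,\omega^{-1}s^ng\rangle_\omega=0.$$
So $\operatorname{ran}G_j\subset L^{(n)}\otimes\mathcal M$. By Lemma 1, $G_j=\sum_ib_i\otimes G_{ji}$ is a *finite* sum, where the $b_i\in\mathcal A_q$ form an orthonormal basis of $L^{(n)}$ and $G_{ji}\in B(E_j,\mathcal M)$.

Restrict the $b_i$ to $Z$, and set
$$\Theta_j=\sum_{i,k}(b_i\otimes\bar b_k)\otimes G_{ji}G_{jk}^*\in\mathfrak H\otimes B(\mathcal M).$$
By (11), $\Delta_2\Theta_1=\Delta_1\Theta_2$. Since $\Delta_1$ is not a zero divisor, also $\kappa_2\Theta_1=\kappa_1\Theta_2$. So the image $\Gamma\in\mathcal B^2$ of $\Theta$ under the module action is compatible.

The operator $\mathsf T$ belongs to $B(H^2(\sigma))\otimes_{\min}B(\mathcal M)$. Applying $\mathrm{id}\otimes\pi$ to (10) therefore gives the same formula for the weight $w$. It follows that
$$\pi(\Gamma_j)=\Lambda_wP_{\mathcal K_w\ominus z_j\mathcal K_w}\Lambda_w^*=\Delta_j\cdot(\Lambda_w\Lambda_w^*).$$

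The pair $\psi=A-2\eta\,\kappa\cdot1-\Gamma$ is thus compatible, with $\|\pi(\psi_j)\|<2\varepsilon$. By (9), in $\mathcal B$ we have
$$A_j-\Gamma_j=\kappa_j^+\cdot(\eta+Y_+)+\kappa_j^-\cdot(\eta+Y_-),\qquad\|\pi(Y_\pm)\|<\eta. \tag{12}$$
Since $\kappa_j^\pm\succeq1$, the element $\pi(A_j-\Gamma_j)$ is positive and invertible.

### Step 3. Cutting off

Choose $a\in\Sigma$ with all $ab_i\in\mathcal R_q$, and let $R\in B(\mathcal M)$ represent the inverse of $a$ in $\mathcal B$. For $C\in B(\mathcal M)$ with $C\equiv I$, put
$$\gamma_j^C=\sum_i(ab_i)(T)\,CR\,G_{ji}.$$
This is the image of $G_j$ under the module map $f\otimes h\mapsto(af)(T)CRh$, which is well defined because $\mathcal M\subset\ker p(T)$. So (11) gives (5). Thus $\Gamma_j^C=\gamma_j^C\gamma_j^{C*}$ defines an algebraic flow on $H$, and its class in $\mathcal B^2$ is $\Gamma$.

We now choose $C$ so that $\Gamma_j^C\le A_j$. There is a finite-dimensional $\mathcal M_0\subset\mathcal M$ such that every $(ab_i)(T)$ maps $\mathcal M\ominus\mathcal M_0$ into $\mathcal M$. The convex hull of an approximate unit for the compact operators contains a quasicentral one [Ar]. Hence there is a net of positive contractions $C\equiv I$ on $\mathcal M$ such that:

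- $C$ vanishes on $\mathcal M_0$;
- $\|CK\|\to0$ for every compact $K$;
- $\|CY-YC\|\to0$ for every $Y\in B(\mathcal M)$.

For these $C$ the range of $\gamma_j^C$ lies in $\mathcal M$. Let $A_j^{-1}$ be the inverse of $A_j$ on $\mathcal D_j$, and put $N_j=(eA_j^{-1}e)^{1/2}$. Then
$$\|A_j^{-1/2}\gamma_j^C\|=\|N_j\gamma_j^C\|=\|CN_j\gamma_j^I\|+o(1).$$
The upper limit is at most the essential norm of $N_j\gamma_j^I$. This equals
$$\|\pi(A_j)^{-1/2}\pi(\Gamma_j)\pi(A_j)^{-1/2}\|^{1/2}<1.$$
So for some $C$ the flow $M=A-\Gamma^C$ is positive.

### Step 4. Absorbing the remainder

Choose $b\in\Sigma$ so that the components of $\theta^\pm=|b|^2\kappa^\pm$ are sums of terms $|g|^2$ with $g\in\mathcal R_p$. The self-adjoint elements $|b^{-1}|^2\cdot(\eta+Y_\pm)$ of $\mathcal B$ are positive and invertible in $\mathcal Q$. They therefore have positive representatives $Y'_\pm\in B(\mathcal M)$.

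By (12), $M\equiv\theta^+(Y_+')+\theta^-(Y'_-)$. Lemma 4 shows that $M$ is algebraic, and hence so is $A=M+\Gamma^C$. This proves Theorem A. ∎

**Proof of the Corollary.** If both essential norms are less than $1$, then $A_1,A_2$ are Fredholm on $H$, and Theorem A(c) applies.

Now suppose that $p(T)=0$ and, say, $A_1$ has finite rank. Choose $a\in\Sigma$ so that each $\theta_j=|a|^2\kappa_j$ is $|a|^2$ plus a sum of terms $|g|^2$ with $g\in\mathcal R_p$. Applying $\theta_1\Delta_2=\theta_2\Delta_1$ to $I$ gives
$$a(S)A_2a(S)^*\le\theta_1(A_2)=\theta_2(A_1),$$
and the right side has finite rank. The kernel of $a(S)$ is spanned by eigenvectors of $S$ with unimodular eigenvalues, so it is orthogonal to $\mathcal D$. Hence $A_2$ has finite rank, and Theorem A(c) applies again. ∎

## 6. Proof of Theorem B(a)

If $V$ is the graph $z_2=B(z_1)$, then $T_2=B(T_1)$ for $T\in\mathcal C_p$, and Sz.-Nagy's dilation theorem gives the claim. The other graph is symmetric. For the converse we use balanced pairs of points, an idea from [AM2].

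**One balanced disc.** Let $\varphi$ be a disc automorphism whose graph meets $V\cap\mathbb D^2$ in two distinct points $x,y$. Put
$$X=\begin{pmatrix}x_1&\sqrt{(1-|x_1|^2)(1-|y_1|^2)}\\0&y_1\end{pmatrix},\qquad T^\varphi=(X,\varphi(X)).$$
Then $\|X\|=1$. The pair $T^\varphi$ is diagonalizable with joint eigenvalues $x,y$, so it belongs to $\mathcal C_p$.

*If $Z(q)\cap\overline{\mathbb D}^2$ is spectral for $T^\varphi$, then $q$ vanishes on the graph of $\varphi$.* To see this, take a unit vector $h$ with $\|Xh\|=1$. By Hahn–Banach there is a measure $\mu$ on this set, of norm at most $1$, with
$$\int f\,d\mu=\langle f(T^\varphi)h,Xh\rangle$$
for all $f$ in the bidisc algebra. Both $z_1$ and $\varphi^{-1}(z_2)$ have integral $1$. So $\mu$ is nonzero and is carried by $\{(\zeta,\varphi(\zeta)):\zeta\in\mathbb T\}$. Since $\int z_1^n\,d\mu\to0$, its support is infinite, and the assertion follows.

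It now suffices to find infinitely many such $\varphi$. The direct sum of countably many $T^\varphi$ is a pair of pure contractions in $\mathcal C_p$, and no nonzero $q$ vanishes on infinitely many graphs. An isometric dilation annihilated by $q$ would make $Z(q)\cap\overline{\mathbb D}^2$ spectral, so none exists.

**Infinitely many balanced discs.** Each coordinate is a finite proper map of $V\cap\mathbb D^2$ onto $\mathbb D$. If one of them has a single sheet, then $V$ is the graph of a finite Blaschke product. So assume both have at least two sheets.

If the smooth part of $V\cap\mathbb D^2$ has two distinct components $V',V''$, let $\Omega=V'\times V''$. If it has only one component $V'$, let $\Omega$ be $V'\times V'$ minus the diagonal. In both cases $\Omega$ is a connected complex manifold. Each coordinate maps each component onto a cofinite subset of $\mathbb D$. So in both cases $\Omega$ contains pairs with $x_1=y_1$ and pairs with $x_2=y_2$.

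Let $\varrho$ be the pseudohyperbolic distance. The function $\varrho(x_1,y_1)-\varrho(x_2,y_2)$ takes both signs on $\Omega$, so its zero set disconnects $\Omega$. This zero set is the union, over all automorphisms $\varphi$, of the proper analytic subsets
$$\{(x,y)\in\Omega: x_2=\varphi(x_1),\ y_2=\varphi(y_1)\}.$$
Finitely many proper analytic subsets cannot disconnect $\Omega$. Hence infinitely many of them are nonempty. ∎

**Example.** Take $p=z_1^2-z_2^2$, $x=(r,r)$ and $y=(ir,-ir)$ with $0<r<1$. The automorphism $\varphi_r$ fixing $r$ and sending $ir$ to $-ir$ exists, and distinct $r$ give distinct $\varphi_r$. Both defect operators of $T^{\varphi_r}$ have rank one and norm $1-r^4$. Summing over a sequence $r_n\uparrow1$ gives pure contractions with $T_1^2=T_2^2$ and no algebraic curve as a spectral set. The nonzero eigenvalues $1-r_n^4$ of their defect operators can decay as fast as we please.

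## 7. Proof of Theorem B(b) and (c)

**Boundary branches.** Parametrize a branch of $Z$ at $\zeta\in\mathbb T^2$ injectively as $(\zeta_1e^{ih_1(\lambda)},\zeta_2e^{ih_2(\lambda)})$, with $h_j(0)=0$ and $h_1+h_2=\lambda^k$. Each $h_j$ is real wherever $\lambda^k$ is real, so its Taylor series contains only powers of $\lambda^k$. Injectivity forces $k=1$. Moreover $\operatorname{Im}h_j$ has the sign of $\operatorname{Im}\lambda$, so $h_j'(0)>0$.

Thus every boundary branch is a holomorphic graph over $s$, and a singular point on $\mathbb T^2$ lies on at least two branches. If there is no such point, every value in $\mathbb T$ is regular.

### Proof of (b)

In this part all polynomials are matrix-valued, and all choices are independent of the matrix size.

**Lemma 7.** *For every finite $F\subset\mathbb D^2\setminus\{0\}$ and $\varepsilon>0$, there are an integer $n$ and a distinguished variety $W$ with the following property. If $\|g\|_W\le1$, then some polynomial $f$ of degree at most $n$ satisfies $\|f\|_{\mathbb T^2}\le1$ and $\|g-f\|_F\le\varepsilon$.*

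*Proof.* Let $W$ be the union of the discs $V^a$, $a\in F$, and the variety $z_1^M=z_2^M$, where $M\ge2\pi n$. Let $g_k$ be the homogeneous parts of $g$, and put
$$f=\sum_{k\le n}\Big(1-\frac k{n+1}\Big)g_k.$$
On each disc of $z_1^M=z_2^M$, the Fejér mean $f$ and the $g_k$ are bounded by $1$. By Bernstein's inequality in the second variable, $f$ and $g_0,\dots,g_n$ are bounded on $\mathbb T^2$ by $(1-\pi n/M)^{-1}\le2$.

For $l\le n$, the terms of $g-f$ of degree at most $l$ have total norm at most $\beta=l(l+1)/(n+1)$. The Schwarz lemma on $V^a$ gives
$$\|(g-f)(a)\|\le\beta+(3+\beta)|a|_\infty^{l+1}.$$
Choose $l$, then $n$, then $M$ large, and multiply $f$ by $1-\pi n/M$. ∎

Assume that $Z$ has no singular point on $\mathbb T^2$. For $\chi\in C(\mathbb T)$ and a polynomial $u$, define
$$\mathsf E_\chi u(x)=\sum_{y\in\partial V,\ s(y)=s(x)}\chi(x_1\bar y_1)\,u(y)\qquad(x\in\mathbb T^2).$$

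**Lemma 8.** *For every $\chi$ and $\varepsilon>0$, there are a finite $F\subset\mathbb D^2\setminus\{0\}$ and a constant $C$ such that each $\mathsf E_\chi u$ is within $\varepsilon\|u\|_V+C\|u\|_F$ of a polynomial, uniformly on $\mathbb T^2$.*

*Proof.* Since $\|\mathsf E_\chi u\|\le N\|\chi\|_\infty\|u\|_V$, it suffices to treat $\chi(\zeta)=\zeta^{\pm l}$. Then $\mathsf E_\chi u$ equals $z_1^ls^{-l}\operatorname{Tr}(z_2^lu)(s)$ or $z_2^ls^{-l}\operatorname{Tr}(z_1^lu)(s)$. This becomes a polynomial when the first $l$ Taylor coefficients of the trace are deleted. For a fixed $r<1$, these coefficients are bounded by a constant times $\|u\|_{V_r}$. Now apply (3) with $r'=1$. ∎

We average extensions over many scales, as in classical peak-interpolation arguments. Fix $0<\varepsilon<1$ and an integer $L\ge1/\varepsilon$. Choose $\delta_1>0$ so that distinct points of $\partial V$ in the same fibre of $s$ have first coordinates more than $2\delta_1$ apart. For $k=1,\dots,L$, make the following choices in order.

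1. Put $\chi_k(\zeta)=\max(0,1-|\zeta-1|/\delta_k)$, and take $F_k,C_k$ from Lemma 8.
2. Take $n_k,W_k$ from Lemma 7, for the set $F_k$ and the tolerance $\varepsilon/C_k$.
3. Choose $0<\delta_{k+1}\le\varepsilon\delta_k$ so that $\|f(x)-f(y)\|\le\varepsilon$ whenever $\deg f\le n_k$, $\|f\|_{\mathbb T^2}\le1$, and $x,y\in\mathbb T^2$ satisfy $|x-y|_\infty<\delta_{k+1}$.

Let $W=V\cup W_1\cup\dots\cup W_L$, and let $\|g\|_W\le1$. Take $f_k$ from Lemma 7 and put
$$\Phi_k=f_k+\mathsf E_{\chi_k}(g-f_k).$$
At most one term of the sum defining $\mathsf E_{\chi_k}$ is nonzero. So $\Phi_k=g$ on $\partial V$ and $\|\Phi_k\|_{\mathbb T^2}\le3$. By Lemma 8, $\Phi_k$ is within $3\varepsilon$ of a polynomial.

For $x\in\mathbb T^2$, let $y$ be a nearest point of $\partial V$ in the same fibre, and put $d=|x_1-y_1|=|x_2-y_2|$. If $d\ge\delta_k$, then $\Phi_k(x)=f_k(x)$ has norm at most $1$. If $d<\delta_{k+1}$, then
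$$\Phi_k(x)=g(y)+\big(f_k(x)-f_k(y)\big)-\frac d{\delta_k}(g-f_k)(y)$$
has norm at most $1+3\varepsilon$. At most one $k$ falls in neither case.

The average of the $\Phi_k$ therefore has norm at most $1+6\varepsilon$. So there is a polynomial $f$ with
$$\|f\|_{\mathbb T^2}\le1+9\varepsilon,\qquad\|g-f\|_V\le3\varepsilon.$$

Let $T\in\mathcal C_p$. Estimate (2) with $r=1$ and von Neumann's inequality for $S$ give $\|u(T)\|\le C_V\|u\|_V$ for all $u$, with $C_V$ depending only on $V$. Together with Andô's inequality for $f$, this yields
$$\|g(T)\|\le1+(9+3C_V)\varepsilon.$$
Since $\varepsilon$ is arbitrary, (b) follows. ∎

### Proof of (c)

Let $y_1(s),y_2(s)$ be two branches through a singular point $\zeta\in\mathbb T^2$, and put $c=s(\zeta)$. For large $n$, let $x^n$ and $y^n$ be their values at $s=(1-1/n)c$. Then $|x^n-y^n|=O(1/n)$. Since $h_j'(0)>0$, the quantities $1-|x^n_j|$ and $1-|y^n_j|$ are bounded below by a positive multiple of $1/n$.

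Let $P=\begin{pmatrix}1&\beta\\0&0\end{pmatrix}$. The matrix $T_j^n=x_j^nP+y_j^n(I-P)$ is a contraction when
$$\beta^2|x^n_j-y^n_j|^2\le(1-|x^n_j|^2)(1-|y^n_j|^2).$$
For a small fixed $\beta>0$ this holds for all large $n$. Let $T\in\mathcal C_p$ be the direct sum of these pairs.

Suppose a distinguished variety $W$ is $K$-spectral for $T$. We may assume $W\supset V$. Let $y_1,\dots,y_N$ be its branches over $c$, and $p_1,\dots,p_N$ a basis of its coordinate ring over $\mathbb C[s]$. The inverse of the matrix $(p_i(y_l(s)))$ is meromorphic at $c$. Truncating Taylor series gives an integer $k$ and a polynomial $h$ with
$$h(y_l(s))=(s-c)^k\big(\epsilon_l+O(s-c)\big),\qquad(\epsilon_l)=(1,-1,0,\dots,0).$$

Given $\varepsilon>0$, choose $M$ so large that $\big(\frac{1+\bar cs}2\big)^Mh/(s-c)^k$ is bounded by $1+\varepsilon$ on $W\setminus s^{-1}(c)$. For $\delta>0$, the function
$$g_\delta=\Big(\frac{1+\bar cs}2\Big)^M\frac h{(s-(1+\delta)c)^k}$$
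is a uniform limit of polynomials on $\overline{\mathbb D}^2$, and $\|g_\delta\|_W\le1+\varepsilon$.

Letting $\delta\to0$ and then $n\to\infty$ gives $g_\delta(T^n)\to2P-I$. Hence $K\ge\|2P-I\|>1$, and this bound does not depend on $W$. ∎
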